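# The Heunen–Reyes obstruction from one commutation relation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Heunen and Reyes proved that every AW\*-discretization of $B(H)$ is zero when $H$ is infinite-dimensional. Their proof uses the solution of the Kadison–Singer problem or, in a lighter version, a paving theorem of Tanbay. We derive the result in a few lines from two unitaries satisfying $uv=\lambda vu$. The argument uses no paving, conditional expectations, states or measures. We also shorten the proof of their general theorem on relatively diffuse subalgebras, and obtain its ring-theoretic and topological forms without free products.

## 1. Introduction

All algebras, subalgebras and homomorphisms are unital, and the zero algebra is allowed. All we use about an AW\*-algebra is that it is a C\*-algebra whose projections form a complete lattice. A $*$-homomorphism of AW\*-algebras is *normal* if it preserves suprema of projections.

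The following definitions are from [HR].

An *AW\*-discretization* of a C\*-algebra $A$ is a homomorphism $\phi\colon A\to M$ into an AW\*-algebra whose restriction to each commutative C\*-subalgebra $C=C(X)$ extends to a normal $*$-homomorphism
$$\phi_C\colon \ell^\infty(X)\to M .$$
Such a $\phi$ preserves adjoints, because each self-adjoint element lies in some $C$. No compatibility between the maps $\phi_C$ is assumed.

A *functorial AW\*-discretization* is a functor $F$ from C\*-algebras to AW\*-algebras and normal $*$-homomorphisms, together with natural homomorphisms $A\to F(A)$. On commutative algebras these must be, up to natural isomorphism, the inclusions $C(X)\subseteq\ell^\infty(X)$. Applying $F$ to the inclusions $C\subseteq A$ shows that each $A\to F(A)$ is an AW\*-discretization.

Let $C=C(X)$ and $D=C(Y)$ be commutative C\*-subalgebras of $A$. For a state $\psi$ of $A$, let $\mu_\psi$ be the Radon measure on $X$ representing $\psi|_C$. The pair $C,D$ is *relatively diffuse* if $\mu_\psi$ has no point masses whenever $\psi|_D$ is a point evaluation $\mathrm{ev}_y$.

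**Theorem** (Heunen–Reyes [HR, Example 4.9 and Corollary 4.8]). *Let $A$ be a C\*-algebra. Suppose that*

* **(a)** *there is a $*$-homomorphism $B(H)\to A$ for some infinite-dimensional Hilbert space $H$, or*
* **(b)** *$A$ contains a relatively diffuse pair.*

*Then every AW\*-discretization $A\to M$ has $M=0$. In particular, $F(A)=0$ for every functorial AW\*-discretization $F$.*

### Previous proofs

The only proofs I know are those in [HR] and its precursor [HR0]. In [HR], case (a) takes six steps.

1. A paving theorem is invoked for the algebra $\ell^\infty(\mathbb Z)$ of operators on $L^2[0,1]$ that are diagonal in the Fourier basis.
2. Paving shows that extensions of pure states of the diagonal are computed by the diagonal conditional expectation.
3. A Fourier computation shows that these extensions induce Lebesgue measure on multiplication operators. This gives a relatively diffuse pair.
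4. Relative diffuseness is transported along homomorphisms [HR, Lemma 4.6].
5. States on a corner of $M$, regularity of measures and Urysohn's lemma give $\phi_C(\delta_x)\phi_D(\delta_y)=0$ [HR, Theorem 4.7]. Here $\delta_x$ is the indicator function of $\{x\}$.
6. Taking suprema gives $M=0$.

The main text uses the theorem of Marcus, Spielman and Srivastava [MSS] for steps 1 and 2. The simplest earlier version I know is [HR, Remark 4.4], which [HR0] credits to a referee. It uses Tanbay's paving theorem [T] instead, on the subalgebra $C(\mathbb T)$, and keeps the remaining steps.

### What is new

* **Case (a).** Steps 1–5 are all replaced by Lemma 1, a short computation with projections. Only the last step is retained. The proof applies to every C\*-algebra containing unitaries with $uv=\lambda vu$, where $\lambda\in\mathbb T$ is not a root of unity. It therefore also covers the irrational rotation algebras and the Weyl CCR algebra.
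* **Case (b).** Here the hypothesis itself concerns states and measures. We keep the idea of [HR] of testing against a state supported under $\phi_D(\delta_y)$, but replace their approximation argument by one identity (Lemma 2). This is a smaller simplification than the first.
* **Rings.** The ring-theoretic and topological variants [HR, Corollaries 4.10 and 4.11] were deduced from a result embedding algebraic amalgamated free products in C\*-algebraic ones. We show instead that relative diffuseness is equivalent to the solvability of equations $ha+ak=1$ in $A$. Both variants follow directly.

Section 2 is the complete proof of the Theorem. Section 3 treats the variants and is not needed for it.

Lemma 1 is an uncertainty principle. Its first step is the classical computation with eigenvectors of Weyl unitaries; see [BMPS] and [Ha, Theorem 1]. The lemma itself may well be folklore. The contribution here is that it suffices for the obstruction.

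## 2. Proof of the Theorem

Let $\phi\colon A\to M$ be an AW\*-discretization, and let $C=C(X)$ and $D=C(Y)$ be commutative C\*-subalgebras of $A$. The projections $p_x=\phi_C(\delta_x)$ satisfy
$$
\phi(f)p_x=p_x\phi(f)=f(x)p_x\quad(f\in C),\qquad\qquad \sup_x p_x=1 .
$$
The projections $q_y=\phi_D(\delta_y)$ satisfy the analogous relations for $D$. It suffices to find $C$ and $D$ such that
$$
p_xq_y=0\qquad\text{for all }x\in X,\ y\in Y. \tag{$*$}
$$
Indeed, $(*)$ gives $1=\sup_y q_y\le 1-p_x$. Hence every $p_x$ is zero, and $1=\sup_x p_x=0$.

### Case (a)

**Lemma 1.** *Let $u,v$ be unitaries in a C\*-algebra with $uv=\lambda vu$, where $\lambda\in\mathbb T$ is not a root of unity. Let $p,q$ be projections with $up=pu=\alpha p$ and $vq=qv=\beta q$, where $\alpha,\beta\in\mathbb T$. Then $pq=0$.*

*Proof.* For every integer $n$,
$$
\alpha\,pv^np=puv^np=\lambda^n pv^nup=\lambda^n\alpha\,pv^np .
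$$
So $pv^np=0$ for $n\neq0$, and the projections $v^npv^{-n}$ are mutually orthogonal. Since $qv^n=\beta^nq$, we have $q(v^npv^{-n})q=qpq$. Therefore
$$
N\,qpq=q\Big(\sum_{n=1}^N v^npv^{-n}\Big)q\le 1 .
$$
Thus $\|pq\|^2=\|qpq\|\le 1/N$ for every $N$. ∎

*Proof of case (a).* Since $H$ is infinite-dimensional, $H\cong\bigoplus_{n\in\mathbb Z}H$. Put $\lambda=e^{i}$. Let $U$ multiply the $n$-th summand by $\lambda^n$, and let $V$ shift the $n$-th summand onto the $(n+1)$-st. Then $UV=\lambda VU$.

Let $u,v\in A$ be the images of $U,V$, and take $C=C^*(u)$ and $D=C^*(v)$. Lemma 1, applied to $\phi(u),\phi(v),p_x,q_y$, gives $(*)$. ∎

### Case (b)

Let $\phi\colon A\to M$ be any $*$-homomorphism of C\*-algebras. Call a projection $p\in M$ an *eigenprojection for $(C,x)$* if $\phi(f)p=p\phi(f)=f(x)p$ for all $f\in C$.

**Lemma 2.** *Let $C,D$ be relatively diffuse, and let $p,q\in M$ be eigenprojections for $(C,x)$ and $(D,y)$. Then $pq=0$.*

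*Proof.* Realize $M$ on a Hilbert space, and let $\eta$ be a unit vector in the range of $q$. The state $\psi=\langle\phi(\cdot)\eta,\eta\rangle$ equals $\mathrm{ev}_y$ on $D$. With $\zeta=(1-p)\eta$, we have
$$
\psi(f)=\|p\eta\|^2f(x)+\langle\phi(f)\zeta,\zeta\rangle\qquad(f\in C).
$$
The last term is a positive functional on $C$, so $\|p\eta\|^2\le\mu_\psi(\{x\})=0$. ∎

Lemma 2 gives $(*)$ in case (b), which completes the proof of the Theorem.

It also proves [HR, Theorem 4.7] in full. There $M$ is any C\*-algebra, and $\phi_C,\phi_D$ are any $*$-homomorphisms extending $\phi|_C,\phi|_D$ to $\ell^\infty(X),\ell^\infty(Y)$. The elements $\phi_C(\delta_x)$ and $\phi_D(\delta_y)$ are still eigenprojections, so their product is zero.

## 3. The variants for rings

A general ring has no norm or order, so we express the obstruction as an identity in $A$.

**Proposition 3.** *Let $C=C(X)$ and $D=C(Y)$ be commutative C\*-subalgebras of $A$, and fix $x\in X$ and $y\in Y$. The following are equivalent.*

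1. *$\mu_\psi(\{x\})=0$ for every state $\psi$ of $A$ extending $\mathrm{ev}_y$.*
2. *There are $a\in A$ and positive elements $h\in C$, $k\in D$ with $h(x)=k(y)=0$ and*
$$ha+ak=1 .$$
3. *For every $*$-homomorphism $\phi$ from $A$ to a C\*-algebra, all eigenprojections $p$ for $(C,x)$ and $q$ for $(D,y)$ satisfy $pq=0$.*

*Proof.* (2)⇒(3). Since $p\phi(h)=0=\phi(k)q$, we have $pq=p\,\phi(ha+ak)\,q=0$.

(3)⇒(1). Let $\psi$ extend $\mathrm{ev}_y$, and let $\pi\colon A\to B(K)$ be its GNS representation, with cyclic vector $\eta$. For $g\in D$,
$$\|\pi(g)\eta-g(y)\eta\|^2=\psi(|g-g(y)|^2)=0 .$$
So the projection $q$ onto $\mathbb C\eta$ is an eigenprojection for $(D,y)$. The spectral projection $p$ of $\pi|_C$ at $\{x\}$ is an eigenprojection for $(C,x)$. Hence $\mu_\psi(\{x\})=\langle pq\eta,\eta\rangle=0$.

(1)⇒(2). The sets
$$
\mathcal F=\{f\in C:0\le f\le1,\ f(x)=1\},\qquad
\mathcal G=\{g\in D:0\le g\le1,\ g(y)=1\}
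$$
are directed downwards. We first claim that $\inf\|fg\|=0$, the infimum being over $\mathcal F\times\mathcal G$.

Suppose instead that $\|fg\|^2\ge c>0$ for all $(f,g)$. Choose states $\omega_{f,g}$ with $\omega_{f,g}(gf^2g)\ge c$. The positive functionals $b\mapsto\omega_{f,g}(gbg)$ have norm at most $1$, so they have a weak\* cluster point $\rho$ as $f$ and $g$ decrease.

For each $f_0\in\mathcal F$ we eventually have $f^2\le f_0$, so $\rho(f_0)\ge c$. In particular $c\le\rho(1)\le1$. For each $d\in D$ with $d(y)=0$ we have $\|gdg\|\to0$, so $\rho(d)=0$. Thus $\psi=\rho/\rho(1)$ is a state extending $\mathrm{ev}_y$. By regularity,
$$\mu_\psi(\{x\})=\inf_{f\in\mathcal F}\psi(f)\ge c .$$
This contradicts (1) and proves the claim.

Now choose $f_n\in\mathcal F$ and $g_n\in\mathcal G$ with $\|f_ng_n\|\le8^{-n}$ for $n\ge0$, and put
$$
h=\sum_{n\ge0}2^{-n}(1-f_n),\qquad k=\sum_{n\ge0}2^{-n}(1-g_n),\qquad w(t)=e^{-th}e^{-tk}.
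$$
Then $h,k\ge0$ and $h(x)=k(y)=0$. Let $\varepsilon_n=\exp(-2^n)$. For $t\ge4^n$, convexity of the exponential gives the pointwise inequalities
$$
0\le e^{-th}\le e^{-2^n(1-f_n)}\le f_n+\varepsilon_n .
$$
So $e^{-th}=r(f_n+\varepsilon_n)$ for a contraction $r\in C$. Likewise $e^{-tk}=(g_n+\varepsilon_n)s$ for a contraction $s\in D$. Hence
$$
\|w(t)\|\le\|(f_n+\varepsilon_n)(g_n+\varepsilon_n)\|\le 8^{-n}+3\varepsilon_n\qquad(t\ge4^n).
$$
Since $\sum_n4^{n+1}(8^{-n}+3\varepsilon_n)<\infty$, the integral $a=\int_0^\infty w(t)\,dt$ converges in norm, and $w(t)\to0$. Integrating $-w'=hw+wk$ gives $ha+ak=w(0)=1$. ∎

The integral is Heinz's formula for solving a Sylvester equation [He]. That an exact identity should exist is suggested by Combes's theorem that the sum of a closed left ideal and a closed right ideal in a C\*-algebra is closed [C]. That theorem is not used above.

**Corollary 4** ([HR, Corollaries 4.10 and 4.11]). *Let $C,D\subseteq A$ be relatively diffuse, and let $\phi\colon A\to R$ be a ring homomorphism.*

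1. *If $\phi|_C$ and $\phi|_D$ extend to ring homomorphisms $\phi_C$ on $\ell^\infty(X)$ and $\phi_D$ on $\ell^\infty(Y)$, then $p_x=\phi_C(\delta_x)$ and $q_y=\phi_D(\delta_y)$ satisfy $p_xq_y=q_yp_x=0$ for all $x,y$.*
2. *If $R$ is a Hausdorff topological ring, and $\phi|_C$ and $\phi|_D$ extend to continuous homomorphisms on $\mathbb C^X$ and $\mathbb C^Y$ with the product topologies, then $R=0$.*

*Proof.* (1) Take $h,k,a$ from Proposition 3. Then $p_x$ annihilates $\phi(h)$ on both sides, and $q_y$ annihilates $\phi(k)$ on both sides. The identity $ha+ak=1$ and its adjoint give
$$
p_xq_y=p_x\phi(ha+ak)q_y=0,\qquad q_yp_x=q_y\phi(a^*h+ka^*)p_x=0 .
$$

(2) By continuity, $\sum_xp_x=1=\sum_yq_y$ as limits of finite partial sums. By (1), $p_x=\sum_yp_xq_y=0$ for every $x$. Hence $1=0$. ∎

Finally, Lemma 1 supplies relatively diffuse pairs to which this applies.

**Corollary 5.** *Let $u,v\in A$ be unitaries with $uv=\lambda vu$, where $\lambda\in\mathbb T$ is not a root of unity. Any two commutative C\*-subalgebras, one containing $u$ and the other $v$, are relatively diffuse in either order.*

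*Proof.* Lemma 1 verifies condition (3) of Proposition 3 for all $x$ and $y$. That condition is symmetric in the two subalgebras. ∎

Thus Corollary 4 applies to every algebra in case (a), including $B(H)$ and the Calkin algebra.

On $L^2[0,1]$ with Fourier basis $(e_n)$, take $ue_n=\lambda^ne_n$ and let $v$ be multiplication by $e^{2\pi it}$. Corollary 5 shows that $L^\infty[0,1]$ and the Fourier diagonal are relatively diffuse. This is [HR, Example 4.2], now proved without the Kadison–Singer theorem.

## References

[BMPS] R. Beaume, J. Manuceau, A. Pellet and M. Sirugue, *Translation invariant states in quantum mechanics*, Comm. Math. Phys. 38 (1974), 29–45.

[C] F. Combes, *Sur les faces d'une C\*-algèbre*, Bull. Sci. Math. (2) 93 (1969), 37–62.

[Ha] H. Halvorson, *Complementarity of representations in quantum mechanics*, Stud. Hist. Philos. Modern Phys. 35 (2004), 45–56; arXiv:quant-ph/0110102.

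[He] E. Heinz, *Beiträge zur Störungstheorie der Spektralzerlegung*, Math. Ann. 123 (1951), 415–438.

[HR0] C. Heunen and M. L. Reyes, *On discretization of C\*-algebras*, arXiv:1412.1721.

[HR] C. Heunen and M. L. Reyes, *Discretization of C\*-algebras*, J. Operator Theory 77 (2017), 19–37; arXiv:1607.03376. Numbering follows the arXiv version.

[MSS] A. W. Marcus, D. A. Spielman and N. Srivastava, *Interlacing families II: Mixed characteristic polynomials and the Kadison–Singer problem*, Ann. of Math. 182 (2015), 327–350.

[T] B. Tanbay, *Pure state extensions and compressibility of the $\ell_1$-algebra*, Proc. Amer. Math. Soc. 113 (1991), 707–713.
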